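\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Ball}{\mathbf{B}}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\title[Minimal networks via broken geodesics]{Minimal networks for almost standard metrics via broken geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sciaraffia's theorems on minimal $\theta$-networks in almost round spheres $\Sph^d$ and minimal triods in almost Euclidean balls $\Ball^d$.
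The networks are found as critical points of a sum of distances.
Counting them by means of the cyclic symmetry of their three edges gives lower bounds that grow linearly with $d$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

A \textit{minimal network} in a Riemannian manifold is an embedded graph whose edges are geodesics meeting in threes at angles of $2\pi/3$.
Such graphs are critical for length, and they have the local structure of the solutions of Steiner's problem.
Background can be found in the book \cite{IT94} and the survey \cite{NP23}.

For a generic metric on a closed manifold, stationary networks are dense \cite{LS24, Tal25}, but little is known about the existence of networks of a prescribed shape.
The simplest closed shape with junctions is the $\theta$-\textit{network}, made of three arcs with the same two ends.
On a round sphere, three equally spaced meridians of a great $2$-sphere form a minimal one.
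Hass--Morgan \cite{HM96} proved that a minimal $\theta$-network still exists after a $C^2$-small change of the round metric of $\Sph^2$.
Sciaraffia \cite[Theorem 1.1]{Sci24} extended this to every $\Sph^d$, and found at least four such networks, and at least five if $d=3,4$.
The purpose of this note is to prove his theorem more simply.
The argument gives the following statement, which contains it.

\begin{thm}\label{thm:S}
Let $d\geq2$.
Every Riemannian metric on $\Sph^d$ in a sufficiently small $C^2$-neighbourhood of the round metric admits at least $\max\{4,2d-1\}$ minimal $\theta$-networks.
\end{thm}

In a manifold with boundary the simplest shape is the \textit{triod}, made of three arcs that run from one junction to the boundary.
Tabachnikov \cite{Tab95} showed that a closed convex plane curve has two triples of normals concurrent at angles of $2\pi/3$, and Chen--Lourie \cite{CL15} treated nearly circular curves in the sphere and the hyperbolic plane.
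Freire \cite{Fre11} showed that a strictly convex plane domain may contain no minimal triod, although it contains two under a pinching condition.
For almost Euclidean metrics on the unit ball $\Ball^d$, Sciaraffia \cite[Theorem 1.2]{Sci24} obtained two minimal triods if $d=2$, four if $d=3$, and three if $d\geq4$.
These bounds are contained in our second statement.

\begin{thm}\label{thm:B}
Let $d\geq2$.
Every Riemannian metric on $\overline{\Ball^d}$ in a sufficiently small $C^2$-neighbourhood of the Euclidean metric admits at least $2d-2$ minimal triods.
\end{thm}

\begin{rem}
In particular both numbers tend to infinity with $d$, as conjectured in \cite[Remark 1.3]{Sci24}.
We do not claim that our bounds are optimal.
\end{rem}

Let us describe the proof.
We keep the general plan of \cite{Sci24}, which is to perturb a non-degenerate critical manifold and then apply Lusternik--Schnirelmann theory.
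What changes is the space of competitors.
In \cite{Sci24} the angles at one junction are prescribed, and on the sphere the edges are curves of constant curvature obtained by shooting.
One must then prove that these constraints are natural, and compute a Hessian from the linearised Frenet--Serret system.
Here a competitor is just a list of points: the junctions, and one point $q_j$ on each edge.
The $q_j$ lie on the boundary of the ball, or on the equator halfway between the two junctions of the sphere.
The length is a sum of distances, and its critical points are minimal networks by the first variation formula.
For the standard metrics it equals
\[
3-v\cdot w+O(|v|^2)\quad\text{on the ball},\qquad 3\pi-2\,v\cdot w+O(|v|^3)\quad\text{on the sphere},
\]
where $v$ is the Euclidean average of the junctions and $w=q_1+q_2+q_3$.
The standard networks are given by $v=w=0$, so their non-degeneracy can be read off from these formulas.
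Thus the shooting problem, the two natural-constraint lemmas and the second variation computation \cite[Lemmas 4.1, 3.3, 4.2 and 4.4]{Sci24} are no longer needed.
Nor do we need the category of Stiefel manifolds \cite{Nis07}, which we replace by one application of the Borsuk--Ulam theorem for $\Z_3$.

The tools are all classical.
Broken geodesics are a standard device of Morse theory \cite[Section 16]{Mil63}, and finite-dimensional models for perturbing non-degenerate networks are suggested in \cite{LS24}.
On surfaces, the sum of three distances is the tripod functional of \cite{CL15}.
Lemma \ref{lem:red} is a case of the Lyapunov--Schmidt reduction near a critical manifold, as in \cite{Wei78, ACE87}.
Stiefel manifolds of regular polygons, with their symmetries, occur in the counting of periodic billiard trajectories \cite{FT02, Kar09}.
For period three, Karasev's cohomological method \cite{Kar09} gives the same number $2d-2$, and we claim no novelty for the inequality in Proposition \ref{prp:genus}.

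Section \ref{sec:defs} fixes the definitions and shows how the distance depends on the metric.
We treat the ball in Section \ref{sec:ball} and the sphere in Section \ref{sec:sphere}.
The appendix contains the standard facts about the genus that are used for counting.

\section{Definitions and setup}\label{sec:defs}

Metrics are smooth.
We write $g_0$ for the round or the Euclidean metric, $\rho_g$ for the distance of a metric $g$, and we shorten the subscript $g_0$ to $0$.
The symbols $a\cdot b$, $|a|$ and $a^\perp$ refer to the ambient Euclidean structure.

\begin{defn}[Minimal networks]
A \textit{minimal $\theta$-network} in $(\Sph^d,g)$ is a union of three embedded geodesic arcs from a point $x$ to a point $y\neq x$, otherwise disjoint, whose unit tangents add up to zero at $x$ and at $y$.

A \textit{minimal triod} in $(\overline{\Ball^d},g)$ is a union of three embedded geodesic arcs from an interior point $x$ to $\partial\Ball^d$, disjoint away from $x$, whose unit tangents add up to zero at $x$.
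Each arc must meet $\partial\Ball^d$ only at its end, and $g$-orthogonally.
\end{defn}

Networks are counted as subsets, so relabelling or reparametrising the edges does not give a new one.
In the case of the ball we extend $g-g_0$ to a compactly supported tensor on $\R^d$, using a fixed linear extension operator that preserves smoothness and is bounded in $C^2$ \cite{See64}.
So in both cases $g$ is a complete metric on $M=\Sph^d$ or $M=\R^d$, uniformly $C^2$-close to $g_0$.
Put
\[
D:=\{(x,q)\in M\times M:\ 1/2<\rho_0(x,q)<2\},
\]
with the further restriction $|x|<1$ if $M=\R^d$.

\begin{lem}\label{lem:dist}
The following hold for $g$ close enough to $g_0$ in $C^2$.
\begin{enumerate}
\item[(i)] Each pair $(x,q)\in D$ is joined by a unique minimising geodesic $\gamma_{xq}\colon[0,1]\to M$.
Two of these that leave $x$ in different directions meet only at $x$.
\item[(ii)] The function $\rho_g$ is smooth on $D$.
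If $\tau_{xq}$ is the $g$-unit tangent of $\gamma_{xq}$, then
\begin{equation}\label{eq:1var}
d\rho_g(\dot x,\dot q)=g(\tau_{xq}(1),\dot q)-g(\tau_{xq}(0),\dot x).
\end{equation}
\item[(iii)] As $g\to g_0$ in $C^2$, we have $\rho_g\to\rho_0$ in $C^2(D)$, and $\gamma_{xq}$ tends in $C^1$ to the corresponding $g_0$-geodesic, uniformly on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K:=\{(x,u)\in TM:|u|\leq3\}$, with $|x|\leq1$ if $M=\R^d$.
As $g\to g_0$ in $C^2$ the Christoffel symbols converge in $C^1$, and hence so does the geodesic flow on $K\times[0,1]$.
Since $3<\pi$, the map $E_g(x,u):=(x,\exp^g_xu)$ embeds $K$ when $g=g_0$, and therefore also when $g$ is close to $g_0$.
For such $g$, any minimising geodesic $t\mapsto\exp^g_x(tu)$ joining a pair $(x,q)\in D$ has $|u|<3$, so $(x,u)=E_g^{-1}(x,q)$.
This gives (i) and the smoothness of $\rho_g$, and \eqref{eq:1var} is the first variation formula.

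Moreover $E_g^{-1}\to E_0^{-1}$ in $C^1(D)$.
Composing with the flow, we see that $\gamma_{xq}(t)$ and $\tau_{xq}(t)$ converge in $C^1$ as functions of $(x,q,t)$.
By \eqref{eq:1var}, $d\rho_g$ then converges in $C^1$, which proves (iii).
\end{proof}

Finally, let
\[
V_d:=\{q=(q_1,q_2,q_3)\in(\Sph^{d-1})^3:\ q_1+q_2+q_3=0\}.
\]
The three vectors of such a triple are coplanar and form angles of $2\pi/3$, so $V_d$ is a copy of the Stiefel manifold of orthonormal $2$-frames in $\R^d$.
Let $\zeta:=e^{2\pi i/3}$.
The group $\Z_3=\{1,\zeta,\zeta^2\}$ acts on triples by $\zeta(q_1,q_2,q_3):=(q_3,q_1,q_2)$, and this action is free on $V_d$.
On complex vectors it acts by multiplication.
The words \textit{invariant} and \textit{equivariant} always refer to $\Z_3$.

\section{A reduction lemma and proof of Theorem \ref{thm:B}}\label{sec:ball}

We describe a triod by its junction $x$ and its endpoints $q_j$.
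Define
\[
X:=\{x\in\R^d:|x|<1/2\}\times(\Sph^{d-1})^3,\qquad L_g(x,q):=\sum_{j=1}^3\rho_g(x,q_j).
\]
The function $L_g$ is invariant, and by Lemma \ref{lem:dist} it is smooth and tends to $L_0$ in $C^2$ as $g\to g_0$.
Put $v:=x$ and $w:=q_1+q_2+q_3$.
The standard triods form the set $Z:=\{v=w=0\}=\{0\}\times V_d$.
For $q\in V_d$ the vectors $q_1,q_2$ are not parallel, so the image of $dw$ contains $q_1^\perp+q_2^\perp=\R^d$.
Hence $(v,w)$ is a submersion along $Z$.
Furthermore,
\begin{equation}\label{eq:LB}
L_0=\sum_{j=1}^3|q_j-v|=3-v\cdot w+O(|v|^2).
\end{equation}
This is all that the reduction requires.
We state it in a form that also covers the sphere.

\begin{lem}\label{lem:red}
Let $X$ be a manifold with a smooth $\Z_3$-action, $Z\subset X$ a compact invariant submanifold, and $L_0\colon X\to\R$ a smooth function.
Suppose that near each point of $Z$ there is a submersion $(v,w)$ to $\R^d\times\R^d$ such that
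\[
Z=\{v=w=0\},\qquad L_0=c-a\,v\cdot w+O(|v|^2),
\]
with constants $c$ and $a\neq0$.
Let $U$ be a neighbourhood of $Z$.
Then for every smooth invariant $L$ close enough to $L_0$ in $C^2$ there is an equivariant embedding $\sigma\colon Z\to U$ that maps critical points of $L\circ\sigma$ to critical points of $L$.
\end{lem}

\begin{proof}
Complete $(v,w)$ to a system of local coordinates.
Every point of $Z$ is critical for $L_0$, and the Hessian there vanishes outside its $(v,w)$ block
\[
\begin{pmatrix}*&-aI\\-aI&0\end{pmatrix},
\]
which is invertible.
So the Hessian is non-degenerate on any complement of $TZ$.

Using an invariant metric, identify a tubular neighbourhood of $Z$ in $U$ equivariantly with the set of pairs $(z,\xi)$, where $\xi$ is normal to $Z$ at $z$ and $|\xi|\leq r$.
We have just seen that $H_z:=\nabla^2_\xi L_0(z,0)$ is invertible.
Fix $r$ so small that $\|I-H_z^{-1}\nabla_\xi^2L_0(z,\xi)\|\leq1/4$ on the whole tube.
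If $L$ is close to $L_0$ in $C^2$, then for all $z$ the map
\[
\xi\mapsto\xi-H_z^{-1}\nabla_\xi L(z,\xi)
\]
is $\frac12$-Lipschitz on $\{|\xi|\leq r\}$ and moves $0$ by less than $r/2$.
Hence $\nabla_\xi L$ has exactly one zero $\sigma(z)$ in the fibre over $z$, and this zero is interior.
The section $\sigma$ is smooth by the implicit function theorem, and equivariant by uniqueness.
If $z$ is critical for $L\circ\sigma$, then $dL$ vanishes at $\sigma(z)$ along both the fibre and $\sigma(Z)$, and these directions span the tangent space of $X$.
\end{proof}

We return to the ball.

\begin{prp}\label{prp:B}
There is a neighbourhood $U$ of $Z$ such that, for $g$ close to $g_0$ in $C^2$ and every critical point $(x,q)\in U$ of $L_g$, the arcs $\gamma_{xq_j}$ form a minimal triod.
\end{prp}

\begin{proof}
If $U$ is small and $g$ is close to $g_0$, then $\gamma_{xq_j}$ is $C^1$-close to the radius $t\mapsto tq_j$.
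So $h(t):=1-|\gamma_{xq_j}(t)|^2$ is $C^1$-close to $1-t^2$, and
\begin{equation}\label{eq:h}
h>0\ \text{ on }[0,\tfrac12],\qquad h'<0\ \text{ on }[\tfrac12,1],\qquad h(1)=0.
\end{equation}
Thus the arc stays in the open ball until it reaches $q_j$.
By \eqref{eq:1var}, varying $q_j$ shows that the arc is $g$-orthogonal to $\partial\Ball^d$, and varying $x$ shows that $\sum_j\tau_{xq_j}(0)=0$.
In particular these three unit vectors are distinct, so the arcs meet only at $x$.
Each arc is embedded because it is minimising.
\end{proof}

To count critical points we use the genus (Definition \ref{def:genus} in the appendix).

\begin{prp}\label{prp:genus}
For every $d\geq2$ we have $\gen V_d\geq2d-2$.
\end{prp}

\begin{proof}
For $z\in\CC^d$ let $Q(z):=z_1^2+\dots+z_d^2$.
A triple in $V_d$ has the form $q_1=e_1$, $q_{2,3}=-\frac12e_1\pm\frac{\sqrt3}2e_2$ for a unique orthonormal pair $(e_1,e_2)$.
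Therefore
\[
q\mapsto z:=\tfrac{\sqrt2}{3}(q_1+\zeta q_2+\zeta^2q_3)=\tfrac1{\sqrt2}(e_1+ie_2)
\]
identifies $V_d$ equivariantly with the zero set of $Q$ in $\Sph^{2d-1}\subset\CC^d$.

Suppose that $V_d$ is covered by $2d-3$ invariant open sets, possibly empty, with continuous equivariant maps $\chi_k$ to $\Z_3$.
Take an invariant partition of unity $(\lambda_k)$ subordinate to this cover.
The functions $f_k:=\lambda_k\chi_k$ are equivariant, have no common zero, and take values in the union $Y\subset\CC$ of the three rays through $1,\zeta,\zeta^2$.
Since $Y\cap(-iY)=\{0\}$, the map
\[
f:=(f_1+if_2,\ \dots,\ f_{2d-5}+if_{2d-4},\ f_{2d-3})\colon V_d\to\CC^{d-1}
\]
has no zero (for $d=2$ it is just $f_1$).
Extend $f$ continuously to $\Sph^{2d-1}$, and make the extension equivariant by replacing it with $\frac13\sum_{n=0}^2\zeta^{-n}f(\zeta^nz)$.
The conjugate $\overline Q$ is also equivariant, so
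\[
F:=(f,\overline Q)\colon\Sph^{2d-1}\to\CC^d
\]
is equivariant and has no zero.
The map $F/|F|$ omits the point $(0,\dots,0,i,0)$, because a preimage would lie in $V_d$, where $f_{2d-3}\in Y$.
This contradicts the Borsuk--Ulam Theorem \ref{thm:BU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $U$ from Proposition \ref{prp:B}.
By \eqref{eq:LB}, Lemma \ref{lem:red} applies to $L=L_g$ for $g$ close to $g_0$.
Every critical point $z$ of the invariant function $\Phi:=L_g\circ\sigma$ on $Z\cong V_d$ then gives a minimal triod of length $\Phi(z)$.
A triod comes from at most six points of $X$, so we are done if $\Phi$ has infinitely many critical points.
Otherwise $\Phi$ has at least $2d-2$ critical values, by Theorem \ref{thm:LS} and Proposition \ref{prp:genus}, and triods of different lengths are distinct.
\end{proof}

\section{Proof of Theorem \ref{thm:S}}\label{sec:sphere}

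We regard a $\theta$-network as two triods with junctions $x$ and $y$, glued along the round equator halfway between $x$ and $y$.
Accordingly, we now set
\begin{gather*}
X:=\{(x,y,q_1,q_2,q_3)\in(\Sph^d)^5:\ |x+y|<1/2,\ \ q_j\cdot(x-y)=0\text{ for all }j\},\\
L_g(x,y,q):=\sum_{j=1}^3\bigl(\rho_g(x,q_j)+\rho_g(y,q_j)\bigr),
\end{gather*}
and
\[
p:=\frac{x-y}{|x-y|},\qquad v:=\frac{x+y}2,\qquad w:=q_1+q_2+q_3.
\]
The vectors $v$, $q_j$ and $w$ lie in $p^\perp$, and $x,y=v\pm\sqrt{1-|v|^2}\,p$.
So the map $p\colon X\to\Sph^d$ is a fibre bundle, and a local orthonormal frame of $p^\perp$ identifies its fibres with $\{v\in\R^d:|v|<1/4\}\times(\Sph^{d-1})^3$.
In such a frame $(v,w)$ is a submersion along
\[
Z:=\{v=w=0\},
\]
exactly as for the ball.
The compact manifold $Z$ parametrises the standard $\theta$-networks.
Each fibre $Z_p$ of $Z\to\Sph^d$ is an equivariant copy of $V_d$.

Since $x\cdot q_j=y\cdot q_j=v\cdot q_j\in(-\frac14,\frac14)$, the pairs $(x,q_j)$ and $(y,q_j)$ belong to $D$.
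Hence the invariant function $L_g$ is smooth and tends in $C^2$, as $g\to g_0$, to
\begin{equation}\label{eq:LS}
L_0=2\sum_{j=1}^3\arccos(v\cdot q_j)=3\pi-2\,v\cdot w+O(|v|^3).
\end{equation}

\begin{prp}\label{prp:S}
There is a neighbourhood $U$ of $Z$ such that, for $g$ close to $g_0$ in $C^2$ and every critical point $(x,y,q)\in U$ of $L_g$, the six arcs $\gamma_{xq_j}$, $\gamma_{yq_j}$ form a minimal $\theta$-network.
It meets the equator $\Sigma:=\Sph^d\cap p^\perp$ exactly at $q_1,q_2,q_3$.
\end{prp}

\begin{proof}
If $U$ is small and $g$ is close to $g_0$, then the functions $p\cdot\gamma_{xq_j}(t)$ and $-p\cdot\gamma_{yq_j}(t)$ are $C^1$-close to $\cos(\pi t/2)$, and they satisfy \eqref{eq:h}.
So $\gamma_{xq_j}$ and $\gamma_{yq_j}$ stay in opposite open hemispheres until they reach $\Sigma$, transversally, at $q_j$.

By \eqref{eq:1var}, varying $q_j$ in $\Sigma$ shows that $\tau_{xq_j}(1)$ and $\tau_{yq_j}(1)$ have opposite $g$-orthogonal projections to $T_{q_j}\Sigma$.
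Both are unit vectors, so their normal components have the same absolute value.
These components have opposite signs, since the arcs arrive from opposite sides.
Hence
\[
\tau_{xq_j}(1)+\tau_{yq_j}(1)=0,
\]
and the two arcs form a single embedded geodesic from $x$ to $y$.

The terms of $dL_g$ containing $\dot q_j$ therefore cancel for every tangent vector $(\dot x,\dot y,\dot q)$ of $X$.
As $X$ fibres over an open set of pairs $(x,y)$, the components $\dot x,\dot y$ are arbitrary, and \eqref{eq:1var} gives
\[
\sum_j\tau_{xq_j}(0)=0,\qquad\sum_j\tau_{yq_j}(0)=0.
\]
By Lemma \ref{lem:dist}(i), the three arcs in each closed hemisphere then meet only at their junction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Take $U$ from Proposition \ref{prp:S}.
By \eqref{eq:LS}, Lemma \ref{lem:red} applies to $L=L_g$ for $g$ close to $g_0$.
Every critical point $z$ of the invariant function $\Phi:=L_g\circ\sigma$ on $Z$ gives a minimal $\theta$-network of length $\Phi(z)$.
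This network determines $\{x,y\}$, hence $\Sigma$ and $\{q_1,q_2,q_3\}$, so it comes from at most twelve critical points.
We may thus assume that $\Phi$ has finitely many critical points, and count its critical values.

Choose a fibre $Z_p$ that contains no critical point of $\Phi$, and then a regular value $t$ with $\max_{Z_p}\Phi<t<\max_Z\Phi$.
By Proposition \ref{prp:genus},
\[
\gen\{\Phi<t\}\geq\gen Z_p\geq2d-2.
\]
Theorem \ref{thm:LS} gives $2d-2$ critical values below $t$.
Together with $\max_Z\Phi$, this makes $2d-1$.

It remains to find four when $d=2$.
For $q\in V_3$ we have $q_1\times q_2=q_2\times q_3=q_3\times q_1\neq0$.
If $n(q)$ is the unit vector in this direction, then $q\mapsto(n(q),-n(q),q)$ is an equivariant map $V_3\to Z$.
So $\gen Z\geq\gen V_3\geq4$, and Theorem \ref{thm:LS} gives four critical values.
\end{proof}

\appendix

\section{The genus}

We recall the genus of Krasnosel'skii and Schwarz \cite{Kra64, Sch66} for the group $\Z_3$, and the two classical theorems used above.

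\begin{defn}[Genus]\label{def:genus}
Let $A$ be a metric space with a free $\Z_3$-action.
Its \textit{genus} $\gen A$ is the least number of invariant open sets that cover $A$ and each admit a continuous equivariant map to $\Z_3$.
In particular $\gen\emptyset=0$.
\end{defn}

Pulling back covers shows that $\gen A\leq\gen B$ whenever there is a continuous equivariant map $A\to B$.
Also $\gen(A\cup B)\leq\gen A+\gen B$ for invariant open subsets $A,B$ of the same space.

\begin{thm}[Borsuk--Ulam; see \cite{Got82, Dol83}]\label{thm:BU}
Every continuous map $F\colon\Sph^{2d-1}\to\Sph^{2d-1}$ with $F(\zeta z)=\zeta F(z)$ is surjective.
\end{thm}

Indeed, if a finite group acts freely on a closed manifold, then its order divides the Lefschetz number of every equivariant self-map \cite{Got82}.
A self-map of a sphere that omits a point is null-homotopic, so its Lefschetz number is $1$.

For completeness we include the usual proof of the second theorem.

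\begin{thm}[Lusternik--Schnirelmann]\label{thm:LS}
Let $Z$ be a closed manifold with a smooth free $\Z_3$-action, and let $\Phi\colon Z\to\R$ be a smooth invariant function with finitely many critical points.
If $t$ is not a critical value, then $\Phi$ has at least $\gen\{\Phi<t\}$ critical values below $t$.
In particular it has at least $\gen Z$ critical values.
\end{thm}

\begin{proof}
Fix an invariant metric, and let $\varphi$ be the time-one map of the flow of $-\nabla\Phi$, which is equivariant.
Given $s\in\R$, let $W$ be a union of small disjoint open balls of equal radius centred at the critical points of level $s$.
The group permutes these balls freely, so $\gen W\leq1$; and $W=\emptyset$ if $s$ is not a critical value.
On the compact set $\{\Phi\leq s\}\setminus W$ we have $\Phi\circ\varphi<s$.
By compactness, for small $\varepsilon>0$,
\[
\{\Phi<s+\varepsilon\}\subset W\cup\varphi^{-1}\{\Phi<s-\varepsilon\},
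\]
and so $\gen\{\Phi<s+\varepsilon\}\leq\gen W+\gen\{\Phi<s-\varepsilon\}$.
Thus the non-decreasing function $s\mapsto\gen\{\Phi<s\}$ is locally constant away from the critical values, and increases by at most one across each of them.
It vanishes for $s<\min\Phi$, and the claim follows.
\end{proof}

\end{document}
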